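\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\sJ}{\mathsf J}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bm}{\boldsymbol m}
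\newcommand{\bt}{\boldsymbol t}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\no}[1]{{:}#1{:}}

\title{Matrix Pfaff--Toda Beyond the Regular Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Matrix Pfaff--Toda hierarchy of Carpentier and Dell'Atti is equivalent to a linear system on the solutions of the Savchenko--Zabrodin fermionic bilinear identity. Dressing operators correspond bijectively to the solutions, taken up to scale, for which one chain of tau-functions is invertible. Both directions of the bijection are explicit, and it linearizes all flows, including the non-commuting and the odd ones. In particular, every formal solution of the diagonal sector has a tau-function, unique up to a constant factor. Conversely, every admissible tau-function realizes a constant conjugate of the diagonal sector, with no regularity assumption. We also determine the regular factorization locus, on which the previously known realization holds. For $N\geq2$ this locus is not generic, which answers a question of Carpentier and Dell'Atti.
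\end{abstract}

\tableofcontents

\section{Introduction}

The Pfaff lattice of Adler, Horozov and van Moerbeke \cite{AHvM} governs deformations of skew-orthogonal polynomials. Its tau-functions \cite{ASvM,AvM} solve the DKP hierarchy of Jimbo and Miwa \cite{JM}, which Kac and van de Leur \cite{KvdL} treated as the system of equations of pure spinors. Takasaki \cite{Ta09} described its Toda-type extension, the Pfaff--Toda hierarchy, by $2\times2$ dressing operators. Savchenko and Zabrodin \cite{SZ1} defined the $N$-component version through the tau-function
\begin{equation}\label{eq:tau}
\tau(\bn,\bar\bn,\bt,\bar\bt)=\langle\bn|\,e^{J(\bt)}g\,e^{-\bar J(\bar\bt)}\,|-\bar\bn\rangle ,
\end{equation}
where $g$ satisfies the fermionic bilinear identity
\begin{equation}\label{eq:SZ}
\sum_{\alpha,j}\bigl(\psi^{(\alpha)}_jg\otimes\psi^{*(\alpha)}_jg+\psi^{*(\alpha)}_jg\otimes\psi^{(\alpha)}_jg\bigr)
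=\sum_{\alpha,j}\bigl(g\psi^{(\alpha)}_j\otimes g\psi^{*(\alpha)}_j+g\psi^{*(\alpha)}_j\otimes g\psi^{(\alpha)}_j\bigr).
\end{equation}

Carpentier and Dell'Atti \cite{CD} recently introduced a larger system on the dressing side, the Matrix Pfaff--Toda hierarchy. It consists of a universal $2N\times2N$ dressing operator $U_N$, its coefficient algebra $\cV_N$, and a derivation $D_x$ for each $x\in\mathfrak a_N=M_{2N}(\C[\cS,\cS^{-1}])$. They proved that \eqref{eq:tau} realizes the commuting diagonal flows when $g$ belongs to a \emph{regular factorization locus}. They showed that this locus contains every admissible $g$ for $N=1$ and a $\binom N2$-parameter family for $N\geq2$, and asked whether it is generic. Their theorem does not treat the off-diagonal flows, and it does not say which solutions of the dressing equations come from a tau-function.

We settle these three points. Throughout, a \emph{bilinear solution} is a parity-preserving bilinear form $\langle u|g|v\rangle$ on the dual Fock space and the Fock space whose matrix elements satisfy \eqref{eq:SZ}. Clifford-group elements are examples. A central role is played by the staircase
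\[
\bnu_{Nk+\alpha}=k\one+\be_1+\dots+\be_\alpha\in\Z^N,\qquad k\in\Z,\quad 0\leq\alpha<N,\qquad \one=(1,\dots,1).
\]

\medskip
\textbf{1. Linearization of the full hierarchy.}

Let $X^\circ=Q_NXQ_N^{-1}$ with $Q_N=\diag(I_N,\cS^{-1}I_N)$. We attach to each $x\in\mathfrak a_N$ a linear operator $\cL_x$ on bilinear forms. For $1\leq\alpha,\beta\leq N$ and $n\in\Z$ it is given by
\begin{equation}\label{eq:table}
\begin{aligned}
x^\circ&=E_{\alpha\beta}\,\cS^{-n}: & \cL_xg&=\textstyle\sum_k\no{\psi^{(\alpha)}_k\psi^{*(\beta)}_{k+n}}\,g,\\
x^\circ&=E_{N+\alpha,N+\beta}\,\cS^{-n}: & \cL_xg&=\textstyle g\sum_k\no{\psi^{(\beta)}_{k+n}\psi^{*(\alpha)}_{k}},\\
x^\circ&=E_{\alpha,N+\beta}\,\cS^{-n}: & \cL_xg&=\textstyle-\sum_k\psi^{(\alpha)}_k\,g\,\psi^{(\beta)}_{k+n},\\
x^\circ&=E_{N+\alpha,\beta}\,\cS^{-n}: & \cL_xg&=\textstyle-\sum_k\psi^{*(\beta)}_{k+n}\,g\,\psi^{*(\alpha)}_{k}.
\end{aligned}
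\end{equation}
Each matrix element of these sums has finitely many terms.

\begin{theorem*}[Linear form of the Matrix Pfaff--Toda hierarchy]
Let $R$ be a commutative $\C$-algebra. The specializations of $U_N$ with coefficients in $R$ are in bijection with the $R$-valued bilinear solutions $g$, modulo $R^\times$, such that $\langle\bnu_m|g|\bnu_m\rangle\in R^\times$ for all $m\in\Z$. For every $x\in\mathfrak a_N$, the bijection carries the flow $D_x$ to the linear flow $\dot g=\cL_xg$.
\end{theorem*}

The matrix elements of $g$ are explicit Pfaffians in the dressing coefficients. This solves the formal Cauchy problem for every commuting sector of the hierarchy.

\medskip
\textbf{2. Equivalence with the Savchenko--Zabrodin hierarchy.}

Following \cite{CD}, put $\bn=\bs+\br$ and $\bar\bn=\br-\bs$, and let $\cS$ act by $\bs\mapsto\bs-\one$. Let $\tau_m$ denote the tau-function evaluated at $(\bs+\bnu_m,\br)$. The coefficient algebra $\cV_g$ of \cite{CD} is obtained by inverting the $\cS$-shifts of $\tau_0$, and $g$ is called admissible if $\cV_g\neq0$.

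\begin{theorem*}[Tau-functions and the diagonal sector]\leavevmode
\begin{enumerate}
\item Every formal power series solution of the diagonal sector comes from a bilinear solution $g$, which is unique up to a constant factor.
\item Let $g$ be any admissible bilinear solution. For every $C\in SL_{2N}(\C)$ outside a countable union of proper subvarieties, the Savchenko--Zabrodin flows of $g$ realize the conjugate by $C$ of the diagonal sector, over a non-zero localization of $\cV_g$. One can take $C=I$ whenever no product of the $\tau_m$ vanishes identically.
\end{enumerate}
\end{theorem*}

\medskip
\textbf{3. The regular factorization locus.}

\begin{theorem*}[Description and size of the regular locus]
An admissible $g$ is regular if and only if
\[
\tau_1,\ \dots,\ \tau_{N-1}\qquad\text{and}\qquad
\delta_g:=\det\bigl(\tau(\bn-\be_\alpha,\bar\bn+\be_\beta,\bt,\bar\bt)\bigr)_{\alpha,\beta=1}^N
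\]
are units of $\cV_g$. In that case the realization of Result 2 with $C=I$ is the one constructed in \cite{CD}. For $N\geq2$ and $\ell\geq1$, the regular elements of the spin group on the fermionic modes $|j|\leq\ell$ lie in a proper Zariski-closed subset. On the other hand, Result 2 applies with $C=I$ on a dense Zariski-open subset of that group.
\end{theorem*}

\medskip
Several ingredients are classical. The link between pure spinors and maximal isotropic subspaces, and the Pfaffian form of Wick's theorem, go back to Cartan and Chevalley \cite{Ch}; see \cite{KvdL,BHH} for their use in integrable hierarchies. Our formula for the dressing matrix is a bi-infinite version of the Pfaffian formula for skew-orthogonal polynomials in \cite{AHvM}, and tau-functions of the scalar Pfaff lattice were constructed in \cite{AvM,ASvM}. Kodama and Pierce \cite{KP} use a constant permutation of the basis when a Pfaffian minor of a finite moment matrix vanishes; the matrix $C$ plays a similar role here. The idea of joining the left and right fermions into one family follows Savchenko and Zabrodin \cite{SZ2}, who identified the $N$-component Pfaff--Toda and $2N$-component DKP bilinear equations. For the Toda hierarchy, the analogues of our correspondence are Takasaki's solution of the initial value problem \cite{Ta84} (see also \cite[Appendix B]{Ta26}) and the existence theorem for multicomponent tau-functions of Takebe and Zabrodin \cite{TZ}. Most recently, Ma\~nas \cite{Ma} obtained solutions of the commuting multicomponent Pfaff--Toda flows from the skew-Borel factorization of mixed-type moment matrices. We use no moment matrix, and we treat all dressing operators and all directions in $\mathfrak a_N$.

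Section~\ref{sec:matrices} rewrites the hierarchy in terms of scalar bi-infinite matrices. Section~\ref{sec:spinors} establishes the correspondence with pure spinors and linearizes the flows. Results 1 and 2 are deduced in Section~\ref{sec:realization}, and Result 3 is proved in Section~\ref{sec:regular}.

\section{The Matrix Pfaff--Toda hierarchy in bi-infinite form}\label{sec:matrices}

We recall the hierarchy from \cite[Sections 3.2--3.4]{CD}, and then bring it to a form in which $N$ enters only as a period.

\subsection{The dressing equations}

The universal dressing operator is
\begin{equation}\label{eq:UN}
U_N=\begin{pmatrix}I_N+a+\cO(\cS)&b\,\cS^{-1}+\cO(1)\\ c\,\cS+\cO(\cS^2)&\Delta+\cO(\cS)\end{pmatrix},
\end{equation}
with $a,b,c$ strictly lower triangular and $\Delta$ lower triangular. The algebra $\cV_N$ is the difference polynomial algebra in its coefficients, with all shifts of $\det\Delta$ inverted. There is a splitting $M_{2N}(\cV_N((\cS)))=\mathfrak g_+\oplus\mathfrak g_-$, with projections $\Pi_\pm$. Here $\mathfrak g_-$ consists of the operators of the shape \eqref{eq:UN} with the term $I_N$ omitted, and $\mathfrak g_+$ consists of the Laurent polynomials $X$ such that
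\[
X^*=J_NXJ_N,\qquad J_N=\begin{pmatrix}0&\cS^{-1}I_N\\-\cS I_N&0\end{pmatrix},\qquad (A\cS^k)^*=\cS^{-k}A^\top .
\]
For $x\in\mathfrak a_N$, the derivation $D_x$ of $\cV_N$ commutes with $\cS$ and is defined by
\[
D_x(U_N)=-\Pi_-(U_NxU_N^{-1})\,U_N .
\]
The \emph{diagonal sector} is generated by
\[
T_{\alpha,n}=\cS^{-n}E_{\alpha\alpha},\qquad \bar T_{\alpha,n}=-\cS^{-n}E_{N+\alpha,N+\alpha},\qquad 1\leq\alpha\leq N,\quad n\geq1 .
\]
When $x$ is one of these operators, $t_x$ denotes the corresponding time $t_{\alpha,n}$ or $\bar t_{\alpha,n}$, and $\partial_x=\partial/\partial t_x$.

\subsection{Scalar matrices}

Divide $\Z\times\Z$ matrices into $2\times2$ blocks indexed by the pairs $\{2m,2m+1\}$. Let $\sJ$ be the block-diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a commutative $\C$-algebra $R$ we introduce:
\begin{itemize}
\item the group $G_-(R)$ of block lower triangular matrices with diagonal blocks $\diag(1,d_m)$, $d_m\in R^\times$;
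\item its Lie algebra $\mathfrak l(R)$, whose elements have diagonal blocks $\diag(0,*)$;
\item the Lie algebra $\mathfrak{sp}(R)$ of banded matrices $B$ such that $B\sJ$ is symmetric.
\end{itemize}
A matrix with finitely many non-zero superdiagonals is uniquely the sum of an element of $\mathfrak{sp}(R)$ and an element of $\mathfrak l(R)$. Indeed, its blocks above the diagonal determine the off-diagonal blocks of the first summand, and on the diagonal we have $M_2(R)=\mathfrak{sl}_2(R)\oplus RE_{22}$. We denote these two projections by $\Pi_+$ and $\Pi_-$ as well. For a banded complex matrix $x$ and $U\in G_-(R)$, put
\begin{equation}\label{eq:flow}
D_xU:=-\Pi_-(UxU^{-1})\,U .
\end{equation}

Let $X$ be a $2N\times2N$ operator with $X^\circ=\sum_jA_j\cS^j$. Form the bi-infinite array whose $(k,l)$-entry is the matrix $\cS^{-k}(A_{k-l})$. In its $k$-th group of rows, and likewise of columns, give the positions $\alpha$ and $N+\alpha$ the labels
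\begin{equation}\label{eq:labels}
2Nk+2\alpha-2\qquad\text{and}\qquad 2Nk+2\alpha-1 .
\end{equation}
We call the resulting scalar matrix $[X]$. It satisfies $[X]_{i+2N,j+2N}=\cS^{-1}([X]_{ij})$. For $N=1$, the passage from $X^\circ$ to $[X]$ is the identification of \cite[Section 2.2]{CD}.

\begin{lemma}\label{lem:scalar}
The map $X\mapsto[X]$ is an injective algebra homomorphism which commutes with $\Pi_\pm$. It identifies $\mathfrak a_N$ with the banded complex matrices of period $2N$. The map $\varphi\mapsto\varphi([U_N])$ is a bijection from the algebra homomorphisms $\cV_N\to R$ onto $G_-(R)$, and it carries $D_x$ to \eqref{eq:flow}.
\end{lemma}

\begin{proof}
Multiplicativity follows from $A\cS^iB\cS^j=A\,\cS^i(B)\,\cS^{i+j}$, and the description of $\mathfrak a_N$ is immediate. Since $Q_N^*=Q_N^{-1}$, we have $[X^*]=[X]^\top$ for Laurent polynomials. Also $[J_N]=\sJ$, so $\mathfrak g_+$ is mapped into $\mathfrak{sp}$. Next,
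\[
U_N^\circ=\begin{pmatrix}I_N+a&b\\ \cS^{-1}(c)&\cS^{-1}(\Delta)\end{pmatrix}+\cO(\cS).
\]
In the order \eqref{eq:labels}, the triangularity conditions on $a,b,c,\Delta$ say exactly that $[U_N]$ has the shape of an element of $G_-$. In the same way $\mathfrak g_-$ is mapped into $\mathfrak l$. Finally, the unconstrained entries of $[U_N]$ are the free generators of $\cV_N$ together with their shifts, and inverting the shifts of $\det\Delta$ amounts to inverting every $d_m$.
\end{proof}

From now on we omit the brackets for bare operators.

\section{Dressing matrices and pure spinors}\label{sec:spinors}

In this section we identify $G_-(R)$ with an open part of the variety of pure spinors, and show that the flows \eqref{eq:flow} become linear. The ring $R$ is arbitrary, which will allow us to apply the results directly to the algebras $\cV_g$.

\subsection{Pure spinors}

Let $\phi_i,\phi_i^\dagger$, $i\in\Z$, satisfy $\{\phi_i,\phi_j^\dagger\}=\delta_{ij}$, all other anticommutators being zero. Put
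\[
(\gamma_i,\gamma_i^\dagger)=(\phi_i^\dagger,\phi_i)\ \text{ for } i\geq0,\qquad (\gamma_i,\gamma_i^\dagger)=(\phi_i,\phi_i^\dagger)\ \text{ for } i<0 .
\]
The Fock module $\cF$ has a vacuum $v_0$ killed by all $\gamma_i^\dagger$, and a basis $\gamma_{i_1}\cdots\gamma_{i_l}v_0$ with $i_1<\dots<i_l$. The parity of such a vector is that of $l$. We write $\cF_R=R\otimes\cF$. Define $v_m$ for all $m\in\Z$ by
\[
v_{m+1}=\phi_{2m}^\dagger\phi_{2m+1}^\dagger v_m,\qquad v_m=\phi_{2m+1}\phi_{2m}v_{m+1}.
\]
The vector $v_m$ is killed by $\phi_i$ for $i\geq2m$ and by $\phi_i^\dagger$ for $i<2m$.

\begin{definition}
A \emph{spinor} over $R$ is an $R$-linear map $\sigma:\cF_R\to R$ which vanishes on odd vectors. For $w\in\cF_R$, let $p(w)$ and $q(w)$ be the row vectors with entries
\[
p(w)_j=\sigma(\phi_jw),\qquad q(w)_j=\sigma(\phi_j^\dagger w).
\]
The spinor is \emph{pure} if
\begin{equation}\label{eq:pure}
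p(w)\,q(w')^\top+q(w)\,p(w')^\top=0\qquad\text{for all }w,w'\in\cF_R .
\end{equation}
It is \emph{nondegenerate} if $\tau_m:=\sigma(v_m)$ is a unit for every $m\in\Z$.
\end{definition}

The sums in \eqref{eq:pure} are finite, because $p(w)_j=0$ for $j\gg0$ and $q(w)_j=0$ for $j\ll0$. Equivalently, $\sigma$ is pure when $\sigma\otimes\sigma$ vanishes on the image of
\[
\mathcal K=\sum_j\bigl(\phi_j\otimes\phi_j^\dagger+\phi_j^\dagger\otimes\phi_j\bigr)=\sum_j\bigl(\gamma_j\otimes\gamma_j^\dagger+\gamma_j^\dagger\otimes\gamma_j\bigr).
\]

\begin{lemma}[Wick's theorem]\label{lem:wick}
Let $\sigma$ be pure, let $\tau_0$ be a unit, and put $\kappa_{ij}=\sigma(\gamma_i\gamma_jv_0)/\tau_0$. Then
\begin{equation}\label{eq:wick}
\sigma(\gamma_kw)=\sum_j\kappa_{kj}\,\sigma(\gamma_j^\dagger w),\qquad
\sigma(\gamma_{i_1}\cdots\gamma_{i_{2l}}v_0)=\tau_0\Pf\bigl(\kappa_{i_ai_b}\bigr)_{a,b=1}^{2l}.
\end{equation}
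\end{lemma}

\begin{proof}
The first identity is $(\sigma\otimes\sigma)\mathcal K(w\otimes\gamma_kv_0)=0$. Taking $k=i_1$ and $w=\gamma_{i_2}\cdots\gamma_{i_{2l}}v_0$ in it gives the expansion of the Pfaffian along its first row, so the second identity follows by induction.
\end{proof}

\subsection{The correspondence}

Given a nondegenerate pure spinor $\sigma$, set
\begin{equation}\label{eq:ui}
u_{2m}=\frac{\phi_{2m}^\dagger v_m}{\tau_m},\qquad u_{2m+1}=\frac{\phi_{2m+1}^\dagger v_m}{\tau_{m+1}} .
\end{equation}
Let $U(\sigma)$ and $V(\sigma)$ be the matrices whose $i$-th rows are $p(u_i)$ and $q(u_i)$ respectively. They do not change when $\sigma$ is multiplied by a unit.

\begin{lemma}\label{lem:UV}
We have $U(\sigma)\in G_-(R)$, with $d_m=\tau_m/\tau_{m+1}$, and $U(\sigma)V(\sigma)^\top=\sJ$.
\end{lemma}

\begin{proof}
By the annihilation properties of $v_m$, the matrix $U=U(\sigma)$ is block lower triangular and $V=V(\sigma)$ is block upper triangular. Their $m$-th diagonal blocks are
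\[
\begin{pmatrix}1&0\\0&d_m\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&-d_m^{-1}\\1&0\end{pmatrix}.
\]
Hence $UV^\top$ is block lower triangular and has the same diagonal blocks as $\sJ$. It is skew-symmetric by \eqref{eq:pure}, so it equals $\sJ$.
\end{proof}

To go in the other direction, let $\cE$ be the $R$-module of sums
\[
\zeta(p,q)=\sum_j\bigl(p_j\phi_j^\dagger+q_j\phi_j\bigr),\qquad p_j=0\ \text{ for } j\gg0,\qquad q_j=0\ \text{ for } j\ll0 .
\]
These sums act on $\cF_R$, and $\{\zeta(p,q),\zeta(p',q')\}=pq'^\top+qp'^\top$. For a spinor $\sigma$ we abbreviate $\zeta_\sigma(w)=\zeta(p(w),q(w))$. Then
\begin{equation}\label{eq:zeta}
\{\zeta_\sigma(w),\zeta\}=\sigma(\zeta w)\quad(\zeta\in\cE),\qquad
\sigma\text{ is pure}\iff\sigma\bigl(\zeta_\sigma(w)w'\bigr)=0\ \text{ for all }w,w'.
\end{equation}
For $U\in G_-(R)$, put $V=-\sJ U^{-\top}$, so that $UV^\top=\sJ$. Let $L_U\subset\cE$ be the $R$-span of the operators
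\[
\zeta_i=\sum_j\bigl(U_{ij}\phi_j^\dagger+V_{ij}\phi_j\bigr),\qquad i\in\Z .
\]
Any two elements of $L_U$ anticommute, because $UV^\top+VU^\top=\sJ+\sJ^\top=0$.

\begin{lemma}\label{lem:L}
For every $m\in\Z$ we have $\cF_R=Rv_m\oplus L_U\cF_R$. An element of $\cE$ which anticommutes with all of $L_U$ belongs to $L_U$.
\end{lemma}

\begin{proof}
Shifting the indices by $2m$, we may assume $m=0$. Let $\cE_0\subset\cE$ consist of the sums involving only the $\gamma_j^\dagger$. Then $\cE=\cE_0\oplus\bigoplus_jR\gamma_j$. Modulo $\cE_0$,
\[
\zeta_i\equiv\sum_{j\geq0}U_{ij}\gamma_j\quad(i\geq0),\qquad \zeta_i\equiv\sum_{j<0}V_{ij}\gamma_j\quad(i<0).
\]
Both systems are block triangular, with finite rows and invertible diagonal blocks. Therefore $L_U$ has a basis $\eta_j\in\gamma_j+\cE_0$, $j\in\Z$, and $\cE=L_U\oplus\cE_0$.

Elements of $\cE_0$ lower the degree in the $\gamma_j$. Thus $\eta_{j_1}\cdots\eta_{j_l}v_0$ equals $\gamma_{j_1}\cdots\gamma_{j_l}v_0$ plus terms of lower degree, and these vectors, for $j_1<\dots<j_l$, form a basis of $\cF_R$. Since the $\eta_j$ anticommute, the basis vectors with $l\geq1$ span $L_U\cF_R$. This proves the first claim.

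For the second claim, subtract an element of $L_U$ to reduce to $\zeta\in\cE_0$. Then $\{\zeta,\gamma_j\}=\{\zeta,\eta_j\}=0$ for all $j$, which forces $\zeta=0$.
\end{proof}

We use the subscripts $+$ and $-$ on a matrix to restrict an index to $i\geq0$ and $i<0$ respectively.

\begin{theorem}\label{thm:bijection}
The map $\sigma\mapsto U(\sigma)$ is a bijection from the nondegenerate pure spinors over $R$, modulo $R^\times$, onto $G_-(R)$. Its inverse is given by the Pfaffians \eqref{eq:wick}, with
\begin{equation}\label{eq:kappa}
\kappa_{++}=U_{++}^{-1}\,\sJ_{++}\,U_{++}^{-\top},\qquad
\kappa_{+-}=-U_{++}^{-1}\,U_{+-},\qquad
\kappa_{--}=-U_{--}^\top\,\sJ_{--}\,U_{--}.
\end{equation}
Every entry in \eqref{eq:kappa} is a finite sum.
\end{theorem}

\begin{proof}
\emph{Injectivity.} Let $U=U(\sigma)$. By Lemma~\ref{lem:UV} we have $\zeta_i=\zeta_\sigma(u_i)$, so $\sigma$ vanishes on $L_U\cF_R$ by \eqref{eq:zeta}. By Lemma~\ref{lem:L}, it is determined by $U$ and the unit $\tau_0$.

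\emph{Surjectivity.} Given $U$, let $\sigma$ be the linear form which vanishes on $L_U\cF_R$ and has $\sigma(v_0)=1$. It vanishes on odd vectors, since these are spanned by the odd monomials in the $\eta_j$ applied to $v_0$. By Lemma~\ref{lem:L}, each $v_m$ generates the free module $\cF_R/L_U\cF_R$ of rank one, so each $\tau_m$ is a unit. For $\zeta\in L_U$ we have $\{\zeta_\sigma(w),\zeta\}=\sigma(\zeta w)=0$. Hence $\zeta_\sigma(w)\in L_U$, and $\sigma$ is pure by \eqref{eq:zeta}.

Let $U'=U(\sigma)$, $V'=V(\sigma)$ and $W=U'U^{-1}\in G_-(R)$. The operators $\zeta_\sigma(u_i)$ anticommute with the $\zeta_k$, which reads $U'V^\top+V'U^\top=0$. Since $V'=-\sJ U'^{-\top}$, this is
\begin{equation}\label{eq:rigid}
W\sJ=\sJ W^{-\top}.
\end{equation}
The left side is block lower triangular and the right side is block upper triangular, so $W$ is block diagonal. A block $\diag(1,d)$ satisfies \eqref{eq:rigid} only if $d=1$. Thus $U'=U$.

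\emph{The inverse.} Expand the identity $\sigma(\zeta_i\gamma_kv_0)=0$ in the three cases $i,k\geq0$; $i\geq0>k$; and $i,k<0$. This gives
\[
U_{++}\kappa_{++}+V_{++}=0,\qquad U_{++}\kappa_{+-}+U_{+-}=0,\qquad V_{--}\kappa_{--}+U_{--}=0 .
\]
Substituting $V_{\pm\pm}=-\sJ_{\pm\pm}U_{\pm\pm}^{-\top}$ yields \eqref{eq:kappa}. The sums are finite by triangularity.
\end{proof}

\subsection{Linearization of the flows}

For a banded complex matrix $x$, define an operator on $\cF$ by
\[
\hat x=\sum_{k,j}x_{kj}\,\no{\phi_j^\dagger\phi_k},
\]
with normal ordering relative to $v_0$. It satisfies
\begin{equation}\label{eq:comm}
[\hat x,\phi_j]=-\sum_kx_{kj}\phi_k,\qquad[\hat x,\phi_k^\dagger]=\sum_jx_{kj}\phi_j^\dagger .
\end{equation}
It follows that $\hat x\otimes1+1\otimes\hat x$ commutes with $\mathcal K$. It also follows that $[\hat x,\hat y]+\widehat{[x,y]}$ commutes with all fermions, so it is a scalar. Evaluating it on $v_0$ gives the usual central extension
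\begin{equation}\label{eq:cocycle}
[\hat x,\hat y]=-\widehat{[x,y]}+c(x,y),\qquad c(x,y)=\tr(x_{+-}y_{-+})-\tr(y_{+-}x_{-+}).
\end{equation}

\begin{proposition}\label{prop:tangent}
Let $\sigma$ be a nondegenerate pure spinor over $R$, and let $U=U(\sigma)$. Then $\sigma+\varepsilon\,\sigma\circ\hat x$ is a nondegenerate pure spinor over $R[\varepsilon]/(\varepsilon^2)$, and
\[
U(\sigma+\varepsilon\,\sigma\circ\hat x)=U+\varepsilon D_xU .
\]
\end{proposition}

\begin{proof}
Purity holds because $\hat x\otimes1+1\otimes\hat x$ commutes with $\mathcal K$, and nondegeneracy is clear. Denote the coefficient of $\varepsilon$ by a dot, and put $w_i=\hat xu_i+\dot u_i$. By \eqref{eq:comm},
\[
\dot U_{ij}=\sigma(\hat x\phi_ju_i)+\sigma(\phi_j\dot u_i)=-(Ux)_{ij}+p(w_i)_j,\qquad
\dot V_{ij}=(Vx^\top)_{ij}+q(w_i)_j .
\]
The identity \eqref{eq:pure} for the pairs $(w_i,u_k)$ therefore becomes
\begin{equation}\label{eq:key}
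(\dot U+Ux)V^\top+(\dot V-Vx^\top)U^\top=0 .
\end{equation}
Set $B=\dot UU^{-1}+UxU^{-1}$. The first term of \eqref{eq:key} is $B\sJ$. Lemma~\ref{lem:UV}, applied to the deformed spinor, gives $U\dot V^\top=-\dot UV^\top$. Hence the transpose of the second term is
\[
U\dot V^\top-UxV^\top=-(\dot U+Ux)V^\top=-B\sJ .
\]
Thus $B\sJ$ is symmetric. Since $B$ has finitely many non-zero superdiagonals, it is banded and lies in $\mathfrak{sp}(R)$. Moreover $\dot UU^{-1}\in\mathfrak l(R)$. So $UxU^{-1}=B-\dot UU^{-1}$ is the decomposition of $UxU^{-1}$, and $\dot U=-\Pi_-(UxU^{-1})U$.
\end{proof}

For a derivation $\partial$ of $R$, let $\partial\sigma$ be the spinor with $(\partial\sigma)(w)=\partial(\sigma(w))$ for $w\in\cF$.

\begin{theorem}\label{thm:linear}
Let $\sigma$ be a nondegenerate pure spinor over $R$, let $U=U(\sigma)$, and let $x$ be a banded complex matrix. Then
\[
\partial U=D_xU\qquad\Longleftrightarrow\qquad\partial\sigma=\sigma\circ\hat x+\lambda\sigma\ \text{ for some }\lambda\in R .
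\]
\end{theorem}

\begin{proof}
The map $f\mapsto f+\varepsilon\,\partial f$ is a ring homomorphism. Hence $\sigma+\varepsilon\,\partial\sigma$ is a nondegenerate pure spinor with dressing matrix $U+\varepsilon\,\partial U$. By Proposition~\ref{prop:tangent} and Theorem~\ref{thm:bijection}, this matrix equals $U+\varepsilon D_xU$ exactly when $\sigma+\varepsilon\,\partial\sigma$ is a unit multiple of $\sigma+\varepsilon\,\sigma\circ\hat x$. Such a unit has the form $1+\varepsilon\lambda$.
\end{proof}

\begin{corollary}[The Cauchy problem]\label{cor:cauchy}
Let $x_1,x_2,\dots\in\mathfrak a_N$ commute pairwise, and let $\sigma$ be a nondegenerate pure spinor over $\C$. The system $\partial U/\partial y_i=D_{x_i}U$ has exactly one solution in $G_-(\C[[y_1,y_2,\dots]])$ with initial value $U(\sigma)$, namely
\[
U\Bigl(\sigma\circ\exp\sum\nolimits_iy_i\hat x_i\Bigr).
\]
\end{corollary}

\begin{proof}
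Put $E=\exp\sum_iy_i\hat x_i$. The spinor $\sigma\circ E$ is pure because $E\otimes E$ commutes with $\mathcal K$. It is nondegenerate because the constant terms of its $\tau_m$ are non-zero. The commutators $[\hat x_i,\hat x_j]$ are scalars by \eqref{eq:cocycle}, so $\partial E/\partial y_i=E(\hat x_i+\lambda_i)$ with scalar $\lambda_i$. Theorem~\ref{thm:linear} now shows that $U(\sigma\circ E)$ is a solution. It is the only one, since the equations express all Taylor coefficients through the initial value.
\end{proof}

\begin{corollary}[Tau-structure]
For $x\in\mathfrak a_N$ and $U=[U_N]$, the densities $\omega_x=-\tr(x_{-+}U_{++}^{-1}U_{+-})\in\cV_N$ satisfy
\[
D_x\omega_y-D_y\omega_x+\omega_{[x,y]}=c(x,y).
\]
Along the linear flow $\partial\sigma=\sigma\circ\hat x$, the density $\omega_x$ evaluates to $\partial\log\tau_0$.
\end{corollary}

\begin{proof}
By \eqref{eq:kappa}, every nondegenerate pure spinor satisfies $\sigma(\hat xv_0)/\tau_0=\tr(x_{-+}\kappa_{+-})=\omega_x$. This gives the last assertion. Now let $\sigma$ be the spinor of $[U_N]$ over $\cV_N$, normalized by $\tau_0=1$. Theorem~\ref{thm:linear}, evaluated at $v_0$ to find $\lambda$, gives $D_x\sigma=\sigma\circ\hat x-\omega_x\sigma$. Hence $D_x\omega_y=\sigma(\hat x\hat yv_0)-\omega_x\omega_y$. It remains to antisymmetrize and use \eqref{eq:cocycle}.
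\end{proof}

\section{Savchenko--Zabrodin tau-functions}\label{sec:realization}

We now show that bilinear solutions are the same objects as pure spinors, and translate the results of Section~\ref{sec:spinors}.

\subsection{Fermionic conventions and the dictionary}

Our conventions are those of \cite[Section 2]{SZ1} and \cite[Appendix A.1]{CD}. Let $\mathsf F$ and $\mathsf F^*$ be the Fock space and the dual Fock space of the $N$-component fermions. The vacuum $|\bm\rangle$ is killed by $\psi_j^{(\alpha)}$ for $j<m_\alpha$ and by $\psi_j^{*(\alpha)}$ for $j\geq m_\alpha$. The vacuum $\langle\bm|$ is killed by the remaining modes. The currents are
\[
J_n^{(\alpha)}=\sum_j\no{\psi_j^{(\alpha)}\psi_{j+n}^{*(\alpha)}},\qquad
J(\bt)=\sum_{\alpha,\,n\geq1}t_{\alpha,n}J_n^{(\alpha)},\qquad
\bar J(\bar\bt)=\sum_{\alpha,\,n\geq1}\bar t_{\alpha,n}J_{-n}^{(\alpha)} .
\]
Put $\psi^{(\alpha)}(z)=\sum_j\psi_j^{(\alpha)}z^j$, $\psi^{*(\alpha)}(z)=\sum_j\psi_j^{*(\alpha)}z^{-j}$ and $\epsilon_\alpha(\bm)=(-1)^{m_{\alpha+1}+\dots+m_N}$. Let $[z]_\alpha$ have the components $z^n/n$ in the $\alpha$-th family of times and zero elsewhere. The bosonization rules \cite[Section 3.2]{SZ1} are
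\begin{equation}\label{eq:bos}
\begin{aligned}
\langle\bm|\psi^{(\alpha)}(z)&=\epsilon_\alpha(\bm)\,z^{m_\alpha-1}\langle\bm-\be_\alpha|\,e^{-J([z^{-1}]_\alpha)},\\
\langle\bm|\psi^{*(\alpha)}(z)&=\epsilon_\alpha(\bm)\,z^{-m_\alpha}\langle\bm+\be_\alpha|\,e^{J([z^{-1}]_\alpha)},\\
\psi^{(\alpha)}(z)|\bm\rangle&=\epsilon_\alpha(\bm)\,z^{m_\alpha}\,e^{\bar J([z]_\alpha)}|\bm+\be_\alpha\rangle,\\
\psi^{*(\alpha)}(z)|\bm\rangle&=\epsilon_\alpha(\bm)\,z^{1-m_\alpha}\,e^{-\bar J([z]_\alpha)}|\bm-\be_\alpha\rangle .
\end{aligned}
\end{equation}

We regard tau-functions as functions of $(\bs,\br)\in\Z^{2N}$ with values in $\C[[\bt,\bar\bt]]$. As in \cite{CD}, the algebra $\mathcal A_g$ is generated by the signs $\epsilon_\alpha(\bn)$ and the functions $\tau(\bn+\be_\alpha-\be_\beta,\bar\bn,\bt,\bar\bt)$, together with all their translates in $(\bs,\br)$ and all their time derivatives. The algebra $\cV_g$ is its localization at the $\cS^k(\tau_0)$, $k\in\Z$.

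Fix $(\bs,\br)$. For a homogeneous element $u\otimes v\in\mathsf F^*\otimes\mathsf F$, let $\varsigma=\pm1$ be its total parity sign, and define
\begin{equation}\label{eq:ab}
\begin{aligned}
a_{\alpha,k}(u\otimes v)&=u\,\psi^{(\alpha)}_{n_\alpha+k}\otimes v,&
b_{\alpha,k}(u\otimes v)&=-\varsigma\,u\otimes\psi^{*(\alpha)}_{-\bar n_\alpha+k}\,v,\\
a^\dagger_{\alpha,k}(u\otimes v)&=u\,\psi^{*(\alpha)}_{n_\alpha+k}\otimes v,&
b^\dagger_{\alpha,k}(u\otimes v)&=\varsigma\,u\otimes\psi^{(\alpha)}_{-\bar n_\alpha+k}\,v .
\end{aligned}
\end{equation}
In accordance with \eqref{eq:labels}, set
\[
\phi_{2Nk+2\alpha-2}=a_{\alpha,k},\qquad\phi_{2Nk+2\alpha-1}=b_{\alpha,k},
\]
and similarly for the $\phi_i^\dagger$. The factor $\varsigma$ makes the $a$'s anticommute with the $b$'s, so these operators satisfy the relations of Section~\ref{sec:spinors}. The vector $\langle\bn|\otimes|-\bar\bn\rangle$ is killed by all $\gamma_i^\dagger$ and generates $\mathsf F^*\otimes\mathsf F$. We obtain an isomorphism of modules
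\[
\iota_{\bs,\br}:\cF\longrightarrow\mathsf F^*\otimes\mathsf F,\qquad v_0\longmapsto\langle\bs+\br|\otimes|\bs-\br\rangle .
\]
For a parity-preserving bilinear form $g$, let $\sigma_g(w)$ be the function whose value at $(\bs,\br)$ is the pairing of $\iota_{\bs,\br}(w)$ with $e^{J(\bt)}g\,e^{-\bar J(\bar\bt)}$. Let $\sigma_g^0$ be the value of $\sigma_g$ at the \emph{origin}, where $\bs,\br,\bt,\bar\bt$ all vanish. Finally, let $\Theta$ be the automorphism of $\cF$ which sends $v_0$ to $v_N$ and raises all fermionic indices by $2N$.

\begin{lemma}\label{lem:dict}
The map $g\mapsto\sigma_g^0$ is a bijection between bilinear solutions and pure spinors, over any ring $R$. It carries $\cL_xg$ to $\sigma_g^0\circ\hat x$. For a complex bilinear solution $g$, the spinor $\sigma_g$ defines a pure spinor over $\cV_g$, and
\begin{equation}\label{eq:dict}
\sigma_g(v_m)=\tau_m,\qquad\cS^{-1}(\sigma_g(w))=\sigma_g(\Theta w),\qquad
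\partial_x\sigma_g=\sigma_g\circ\hat x\quad\bigl(x=T_{\alpha,n},\,\bar T_{\alpha,n}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Work first at zero times. Both \eqref{eq:pure} and \eqref{eq:SZ} are trivial unless both test vectors are odd. On an odd vector, $b_{\alpha,k}$ carries the sign $+$ and $b^\dagger_{\alpha,k}$ carries the sign $-$. So the $a$-terms of \eqref{eq:pure} give the left side of \eqref{eq:SZ}, and the $b$-terms give minus its right side. This proves the first assertion, and shows that $\sigma_g$ is pure at zero times for every $(\bs,\br)$.

For the four operators in \eqref{eq:table}, the operator $\hat x$ is respectively
\[
\sum_k\no{a^\dagger_{\beta,k+n}a_{\alpha,k}},\qquad\sum_k\no{b^\dagger_{\beta,k+n}b_{\alpha,k}},\qquad
\sum_kb^\dagger_{\beta,k+n}a_{\alpha,k},\qquad\sum_ka^\dagger_{\beta,k+n}b_{\alpha,k}.
\]
Applying \eqref{eq:ab} to an even vector gives the four expressions for $\cL_xg$. In particular, for any $(\bs,\br)$, the operator $\hat T_{\alpha,n}$ acts by $u\mapsto uJ_n^{(\alpha)}$, and $\hat{\bar T}_{\alpha,n}$ acts by $v\mapsto-J_{-n}^{(\alpha)}v$. Thus $\sigma_g$ is its value at zero times composed with $\exp\sum_xt_x\hat x$. This gives the last identity in \eqref{eq:dict}, and purity at all times.

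Since $\bn\equiv\bar\bn$ modulo $2$, the two signs produced by \eqref{eq:bos} in $a^\dagger_{\alpha,0}b^\dagger_{\alpha,0}$ cancel. This operator therefore sends the vacuum at $\bs$ to the vacuum at $\bs+\be_\alpha$. It follows that $\iota_{\bs,\br}(v_m)$ is the vacuum at $\bs+\bnu_m$, and that $\iota_{\bs+\one,\br}=\iota_{\bs,\br}\circ\Theta$. These are the other two identities.

It remains to see that the values of $\sigma_g$, after localization, lie in $\cV_g$. Applying \eqref{eq:bos} twice, we express $\sigma_g(\gamma_i\gamma_jv_0)$ as a product of signs $\epsilon_\alpha(\bn)$ and a linear combination of derivatives of $\tau(\bn+\boldsymbol c,\bar\bn+\bar{\boldsymbol c},\bt,\bar\bt)$. Here $\boldsymbol c+\bar{\boldsymbol c}\equiv\be_\alpha-\be_\beta$ modulo $2$ for some $\alpha,\beta$. Translations of $(\bs,\br)$ produce all shifts with $\boldsymbol c\equiv\bar{\boldsymbol c}$ modulo $2$, so these functions belong to $\mathcal A_g$. Lemma~\ref{lem:wick} gives the claim for all other vectors.
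\end{proof}

\subsection{The linear system and the existence of tau-functions}

\begin{theorem}\label{thm:main1}
The map $g\mapsto U(\sigma_g^0)$ is a bijection from the $R$-valued bilinear solutions with all $\langle\bnu_m|g|\bnu_m\rangle\in R^\times$, modulo $R^\times$, onto the algebra homomorphisms $\cV_N\to R$. Let $x\in\mathfrak a_N$ and let $\partial$ be a derivation of $R$. The homomorphism $\varphi$ associated with $g$ satisfies $\varphi\circ D_x=\partial\circ\varphi$ if and only if $\partial g=\cL_xg+\lambda g$ for some $\lambda\in R$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:scalar} and~\ref{lem:dict} with Theorems~\ref{thm:bijection} and~\ref{thm:linear}.
\end{proof}

\begin{remark}[The odd flows]
For $N=1$, the Adler--Pfaff flows are obtained in \cite[Section 4.3]{CD} from the powers of $\Lambda=E_{12}+\cS^{-1}E_{21}$. We have $(\Lambda^{2m+1})^\circ=E_{12}\cS^{1-m}+E_{21}\cS^{-m-2}$. The odd flows are therefore the linear equations
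\[
\dot g=-\sum_k\bigl(\psi_k\,g\,\psi_{k+m-1}+\psi^*_{k+m+2}\,g\,\psi^*_k\bigr),\qquad m\geq0 .
\]
They insert one fermion on each side of $g$, whereas the times in \eqref{eq:tau} act on one side only.
\end{remark}

By a \emph{formal solution} of the diagonal sector we mean a homomorphism $\varphi:\cV_N\to\C[[\bt,\bar\bt]]$ such that $\varphi\circ D_x=\partial_x\circ\varphi$ for $x=T_{\alpha,n},\bar T_{\alpha,n}$. Equivalently, it is a solution of the dressing equations on the lattice $\Z$ whose coefficients are formal power series in the times.

\begin{theorem}\label{thm:existence}
The map $g\mapsto U(\sigma_g|_{\bs=\br=0})$ is a bijection from the complex bilinear solutions with $\langle\bnu_m|g|\bnu_m\rangle\neq0$ for all $m$, modulo $\C^\times$, onto the formal solutions of the diagonal sector.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:cauchy}, a formal solution is determined by its initial value, which is an arbitrary element of $G_-(\C)$. By Theorem~\ref{thm:main1}, this value is $U(\sigma_g^0)$ for a unique class $g$. The solution is then $U(\sigma_g^0\circ\exp\sum_xt_x\hat x)$, and the spinor in this formula is $\sigma_g|_{\bs=\br=0}$.
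\end{proof}

Thus the initial dressing operator on one lattice line determines, through \eqref{eq:wick} and \eqref{eq:kappa}, the tau-function at all charges $(\bn,\bar\bn)$ and all times.

\begin{remark}[Bilinear forms are needed]\label{rem:forms}
The form $g$ in Theorem~\ref{thm:existence} is not always an invertible operator. Take $N=2$. Let $M$ be the skew matrix with indices $0,\dots,3$ whose only non-zero entries above the diagonal are $M_{01}=M_{02}=1$ and $M_{13}=-1$. Both of its leading Pfaffians equal $1$. By the skew Gram--Schmidt process, there is a matrix $U=\diag(\dots,h,h,\dots)\in G_-(\C)$ with $h$ of size $4\times4$ and $U^{-1}\sJ U^{-\top}=\diag(\dots,M,M,\dots)$. Then $L_U$ contains $\phi_2^\dagger-\sum_jM_{2j}\phi_j=\phi_2^\dagger+\phi_0$. This means that $(\psi_0^{*(2)}+\psi_0^{(1)})\,g=0$. By uniqueness, no invertible $g$ produces this solution.
\end{remark}

\subsection{Realization of every admissible tau-function}

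Let $g$ be admissible. We apply Lemma~\ref{lem:wick} to $\sigma_g$ and introduce the skew matrix
\[
M=(\kappa_{ij})_{0\leq i,j<2N}\in M_{2N}(\cV_g).
\]
Write $A_{[\alpha]}$ for the leading $2\alpha\times2\alpha$ submatrix of a matrix $A$. Since $v_\alpha=\phi_0^\dagger\cdots\phi^\dagger_{2\alpha-1}v_0$, we have
\begin{equation}\label{eq:PfM}
\Pf M_{[\alpha]}=\tau_\alpha/\tau_0,\qquad1\leq\alpha\leq N .
\end{equation}
In particular, $\Pf M=\cS^{-1}(\tau_0)/\tau_0$ is a unit.

We identify $C\in SL_{2N}(\C)$ with the periodic matrix $\diag(\dots,C,C,\dots)$, which is an invertible element of $\mathfrak a_N$. Let $\cW_{g,C}$ be the localization of $\cV_g$ at all $\cS$-shifts of the elements
\[
\Pf\,(CMC^\top)_{[\alpha]},\qquad1\leq\alpha<N .
\]
The shift and the time derivatives extend to it. By \eqref{eq:PfM}, $\cW_{g,I}$ is obtained from $\mathcal A_g$ by inverting all $\tau_m$.

\begin{theorem}\label{thm:realization}
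Let $g$ be an admissible bilinear solution.
\begin{enumerate}
\item For every $C\in SL_{2N}(\C)$ there is a homomorphism of difference algebras $\ev_{g,C}:\cV_N\to\cW_{g,C}$ such that
\[
\ev_{g,C}\circ D_{CxC^{-1}}=\partial_x\circ\ev_{g,C},\qquad x=T_{\alpha,n},\ \bar T_{\alpha,n}.
\]
For $C=I$ it sends $[U_N]$ to $U(\sigma_g)$.
\item Let $\mathfrak p$ be a prime ideal of $\cV_g$. For every $C$ outside a countable union of proper closed subvarieties of $SL_{2N}(\C)$, none of the inverted elements lies in $\mathfrak p$. In particular, $\cW_{g,C}\neq0$ for such $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\rho$ be the automorphism of $\cF$ defined by
\[
\rho v_0=v_0,\qquad\rho\,\phi_i^\dagger\rho^{-1}=\sum_jC_{ij}\phi_j^\dagger,\qquad\rho\,\phi_i\,\rho^{-1}=\sum_j(C^{-1})_{ji}\phi_j .
\]
It exists because the substitution preserves the anticommutation relations and the span of the $\gamma_i^\dagger$. The operator $\rho\otimes\rho$ commutes with $\mathcal K$, and $\hat x\rho=\rho\,\widehat{CxC^{-1}}$. Since $\det C=1$, we have $\rho v_N=v_N$, so $\rho$ commutes with $\Theta$.

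The spinor $\sigma=\sigma_g\circ\rho$ is therefore pure. By Lemma~\ref{lem:wick} and \eqref{eq:dict},
\[
\sigma(v_{Nk+\alpha})=\cS^{-k}\bigl(\tau_0\Pf\,(CMC^\top)_{[\alpha]}\bigr),\qquad0\leq\alpha<N,
\]
where the empty Pfaffian is $1$. Hence $\sigma$ is nondegenerate over $\cW_{g,C}$. Let $\ev_{g,C}$ be the homomorphism which corresponds to $U(\sigma)$ by Lemma~\ref{lem:scalar}. It commutes with $\cS$, because
\[
U(\sigma)_{i+2N,j+2N}=U(\sigma\circ\Theta)_{ij}=\cS^{-1}\bigl(U(\sigma)_{ij}\bigr).
\]
Finally, $\partial_x\sigma=\sigma\circ\widehat{CxC^{-1}}$ by \eqref{eq:dict}, and Theorem~\ref{thm:linear} gives the intertwining relation.

(2) Let $K$ be the fraction field of $\cV_g/\mathfrak p$. Fix $k\in\Z$ and $1\leq\alpha<N$. The image $M'$ of $\cS^k(M)$ over $K$ is nondegenerate, because its Pfaffian is the image of a unit. It therefore has a symplectic basis. It follows that $\Pf\,(CM'C^\top)_{[\alpha]}$ is a non-zero homogeneous polynomial over $K$ in the entries of $C$.

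Expand its coefficients in a $\C$-basis of $K$. At least one component is a non-zero homogeneous complex polynomial, and such a polynomial cannot vanish on all of $SL_{2N}(\C)$. So the condition $\cS^k(\Pf\,(CMC^\top)_{[\alpha]})\in\mathfrak p$ confines $C$ to a proper subvariety. There are countably many pairs $(k,\alpha)$, and their subvarieties do not cover $SL_{2N}(\C)$, by Baire's theorem. A prime ideal exists since $\cV_g\neq0$.
\end{proof}

\begin{remark}[The conjugation cannot be omitted]
For $N=2$, consider the Clifford-group element
\[
g=\exp\Bigl(\frac\pi2\sum_j\bigl(\psi_j^{(2)}\psi_j^{*(1)}-\psi_j^{(1)}\psi_j^{*(2)}\bigr)\Bigr),
\]
which exchanges the two components up to sign. It fixes each $|k\one\rangle$, so it is admissible. It exchanges the two charges, so $\tau_0=0$ unless $s_1=s_2$. Therefore $\tau_0\tau_1=0$ and $\cW_{g,I}=0$. By Theorem~\ref{thm:realization}, this tau-function still solves a conjugate sector of the hierarchy.
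\end{remark}

\section{The regular factorization locus}\label{sec:regular}

We compare our dressing matrix with the normalized operator of \cite{CD}. This gives a closed formula for that operator, and an exact description of the set on which the construction of \cite{CD} applies.

\subsection{The raw dressing operator}

Let $\xi(\bt_\beta,z)=\sum_nt_{\beta,n}z^n$. In \cite[Appendices A.2--A.3]{CD}, the raw operator
\[
X_N=\begin{pmatrix}W_1&\bar V_1\\W_2&\bar V_2\end{pmatrix}
\]
is defined by $\Phi_{\rm raw}=X_N\Xi$. The matrix $\Xi$ is diagonal, with entries $z^{n_\beta}e^{\xi(\bt_\beta,z)}$ and $z^{\bar n_\beta}e^{-\xi(\bar\bt_\beta,z^{-1})}$ in the positions $\beta$ and $N+\beta$. The rows $\alpha$ and $N+\alpha$ of $\Phi_{\rm raw}$ are formed with the bra vectors $\epsilon_\alpha(\bn)\tau_0^{-1}\langle\bn+\be_\alpha|$ and $\epsilon_\alpha(\bn)\tau_0^{-1}\langle\bn-\be_\alpha|$. Its columns $\beta$ and $N+\beta$ are formed with the ket vectors
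\[
e^{J(\bt)}\psi^{(\beta)}(z)\,g\,e^{-\bar J(\bar\bt)}|-\bar\bn\rangle,\qquad
z^{-1}e^{-\xi(\bar\bt_\beta,z^{-1})}\,e^{J(\bt)}g\,e^{-\bar J(\bar\bt)}\psi^{*(\beta)}(z)|-\bar\bn\rangle .
\]

We use $e^{J(\bt)}\psi^{(\beta)}(z)=e^{\xi(\bt_\beta,z)}\psi^{(\beta)}(z)e^{J(\bt)}$ and compare powers of $z$. The coefficients of $\cS^j$ in the columns $\beta$ and $N+\beta$ of $X_N$ are then
\begin{equation}\label{eq:rawcoef}
\sigma_g(a_{\beta,-j}\,w)/\tau_0\qquad\text{and}\qquad\sigma_g(b_{\beta,-1-j}\,w)/\tau_0 ,
\end{equation}
where $w=a^\dagger_{\alpha,0}v_0$ in the row $\alpha$ and $w=a_{\alpha,-1}v_0$ in the row $N+\alpha$. After conjugation by $Q_N$, this says that the rows $0,\dots,2N-1$ of $[X_N]$ are the vectors $p(\tilde u_i)$, with
\begin{equation}\label{eq:utilde}
\tilde u_{2\alpha-2}=a^\dagger_{\alpha,0}v_0/\tau_0,\qquad\tilde u_{2\alpha-1}=a_{\alpha,0}v_N/\tau_N .
\end{equation}

\begin{proposition}\label{prop:stagger}
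Let $Y$ be the image of $U_N$ under $\ev_{g,I}$. The rows of the wave matrix $Y\Xi$ are rows of $\Phi_{\rm raw}$ taken at staggered lattice points:
\begin{align*}
(Y\Xi)_{\alpha,\bullet}(\bs)&=(\Phi_{\rm raw})_{\alpha,\bullet}(\bs+\be_1+\dots+\be_{\alpha-1}),\\
(Y\Xi)_{N+\alpha,\bullet}(\bs)&=(\Phi_{\rm raw})_{N+\alpha,\bullet}(\bs-\be_{\alpha+1}-\dots-\be_N).
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:ui}, we have $u_{2\alpha-2}=a^\dagger_{\alpha,0}v_{\alpha-1}/\tau_{\alpha-1}$ and $u_{2\alpha-1}=a_{\alpha,0}v_\alpha/\tau_\alpha$. As elements of $\mathsf F^*\otimes\mathsf F$, these are the vectors \eqref{eq:utilde} formed at $\bs+\bnu_{\alpha-1}$ and at $\bs+\bnu_\alpha-\one$ respectively. Multiplying the coefficients \eqref{eq:rawcoef} by $\Xi$ reassembles the fields $\psi^{(\beta)}(z)$ and $\psi^{*(\beta)}(z)$. So a row of a wave matrix depends only on its vector in $\mathsf F^*\otimes\mathsf F$, and not on the base point used to label the modes.
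\end{proof}

\subsection{Description of the locus}

We recall the definition from \cite[Appendices A.5--A.6]{CD}. Let $A_0$ be the constant term of $X_N^\circ$, and let $\bar V_{2,0}$ be the constant term of $\bar V_2$. Then
\begin{equation}\label{eq:A0}
A_0=\begin{pmatrix}I_N&0\\\cS^{-1}(W_{2,1})&\cS^{-1}(\bar V_{2,0})\end{pmatrix},\qquad\text{and we set}\qquad
\Omega=\begin{pmatrix}-V_{1,-1}&I_N\\-I_N&\cS^{-1}(W_{2,1})\end{pmatrix}.
\end{equation}
In our notation, the raw coefficients which occur here are
\[
(W_{2,1})_{\alpha\beta}=\sigma_g(a_{\beta,-1}a_{\alpha,-1}v_0)/\tau_0,\qquad
(V_{1,-1})_{\alpha\beta}=\sigma_g(a^\dagger_{\beta,0}a^\dagger_{\alpha,0}v_0)/\tau_0 .
\]
The first is a case of \eqref{eq:rawcoef}. The second is the coefficient of $z^{-n_\beta-1}e^{-\xi(\bt_\beta,z)}$ in the wave function $\Psi_3$ of \cite{CD}, which is formed as above with $z^{-1}\psi^{*(\beta)}(z)$ in place of $\psi^{(\beta)}(z)$.

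We order the rows and columns of all $2N\times2N$ matrices as in \eqref{eq:labels}, and we call the index range $0\leq i<2N$ the \emph{window}. The matrix $J_0$ of \cite{CD} is then the window of $\sJ$, and the group $H$ of \cite{CD} consists of the windows of the elements of $G_-(\cV_g)$.

An admissible $g$ is \emph{regular} if there is $F\in GL_{2N}(\cV_g)$ with $F\Omega F^\top=J_0$ and $FA_0\in\mathrm{Sp}_{2N}(\cV_g)\,H$. Absorbing the symplectic factor into $F$, we may write this as
\begin{equation}\label{eq:regular}
F\,\Omega\,F^\top=J_0,\qquad FA_0\in H .
\end{equation}
The normalized dressing operator $Y_N$ of \cite{CD} is then given by $Y_N^\circ=FX_N^\circ$.

\begin{lemma}\label{lem:window}
Let $w$ be a linear combination of odd monomials in $\phi_0^\dagger,\dots,\phi^\dagger_{2N-1}$ applied to $v_0$. Let $p_0(w)$ and $q_0(w)$ be the windows of $p(w)$ and $q(w)$. Then
\[
p(w)=p_0(w)Z,\qquad q_0(w)=p_0(w)M^\top,
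\]
where $Z$ is the matrix with rows $p(\phi_j^\dagger v_0)/\tau_0$, $0\leq j<2N$. Moreover, $\Omega=A_0MA_0^\top$.
\end{lemma}

\begin{proof}
We have $\gamma_j^\dagger w=0$ unless $j$ lies in the window. So \eqref{eq:wick} reads
\[
\sigma_g(\gamma_kw)=\sum_{0\leq j<2N}\kappa_{kj}\,p(w)_j .
\]
For $k<0$ this is the $k$-th entry of the first identity, whose entries with $k\geq0$ are trivial. For $k$ in the window it is the second identity.

The vectors \eqref{eq:utilde} are of the stated form, and the rows of $A_0$ are the $p_0(\tilde u_i)$. Hence
\[
(A_0MA_0^\top)_{ik}=p_0(\tilde u_i)\,q_0(\tilde u_k)^\top .
\]
Both $p_0(\tilde u_{2\alpha-2})$ and $q_0(\tilde u_{2\alpha-1})$ equal the unit vector at the position $2\alpha-2$. The entries at $(2\alpha-2,2\beta-2)$, $(2\alpha-2,2\beta-1)$ and $(2\alpha-1,2\beta-1)$ are therefore
\[
\frac{\sigma_g(a^\dagger_{\alpha,0}a^\dagger_{\beta,0}v_0)}{\tau_0}=-(V_{1,-1})_{\alpha\beta},\qquad
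\delta_{\alpha\beta},\qquad
\frac{\sigma_g(a_{\beta,0}a_{\alpha,0}v_N)}{\tau_N}=\cS^{-1}(W_{2,1})_{\alpha\beta}.
\]
The remaining entries follow by skew-symmetry, and the result is the matrix $\Omega$ of \eqref{eq:A0}.
\end{proof}

\begin{theorem}\label{thm:regular}
An admissible $g$ is regular if and only if $\tau_1,\dots,\tau_{N-1}$ and $\delta_g$ are units of $\cV_g$. In that case $\cW_{g,I}=\cV_g$ and $[Y_N]=U(\sigma_g)$.
\end{theorem}

\begin{proof}
By \eqref{eq:rawcoef} and \eqref{eq:bos},
\[
(\bar V_{2,0})_{\alpha\beta}=\epsilon_\alpha(\bn)\epsilon_\beta(\bn)\,\tau(\bn-\be_\alpha,\bar\bn+\be_\beta,\bt,\bar\bt)/\tau_0 .
\]
Hence $\det A_0=\cS^{-1}(\delta_g/\tau_0^N)$, and $A_0$ is invertible exactly when $\delta_g$ is a unit. Put $h=FA_0$. By Lemma~\ref{lem:window}, the conditions \eqref{eq:regular} have a solution if and only if $A_0$ is invertible and
\begin{equation}\label{eq:hMh}
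hMh^\top=J_0\qquad\text{for some }h\in H .
\end{equation}

Suppose that \eqref{eq:hMh} holds. Since $h$ is block lower triangular, we get $\det h_{[\alpha]}\cdot\Pf M_{[\alpha]}=1$. By \eqref{eq:PfM}, each $\tau_\alpha$ is a unit. Conversely, suppose that $\tau_1,\dots,\tau_{N-1}$ are units. Then so are their shifts, and $\sigma_g$ is nondegenerate over $\cV_g$. The first formula in \eqref{eq:kappa} shows that the window of $U(\sigma_g)$ satisfies \eqref{eq:hMh}.

Two solutions of \eqref{eq:hMh} differ by a symplectic element of $H$, which is the identity by the argument following \eqref{eq:rigid}. So $FA_0$ is the window $h$ of $U(\sigma_g)$. By Lemma~\ref{lem:window}, the rows $0,\dots,2N-1$ of $[Y_N]$ form the matrix $FA_0Z=hZ$. The same lemma shows that these are the corresponding rows of $U(\sigma_g)$. The other rows are obtained by shifting.
\end{proof}

For $N=1$ we have $\delta_g=\cS(\tau_0)$, and we recover the fact, proved in \cite{CD}, that every admissible $g$ is regular. For $N\geq2$, the condition on $\delta_g$ comes only from the choice of the raw operator, and it plays no role in Theorem~\ref{thm:realization}. For instance, in Remark~\ref{rem:forms} the matrix $\kappa_{--}$ has the diagonal blocks $M^{-1}$, whose entries $(0,1)$ and $(0,3)$ vanish. There $\bar V_{2,0}$ has a zero row at the origin, although $U(\sigma_g^0)$ is well defined.

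\subsection{Size of the locus}

For $\ell\geq1$, let $\mathbf G_\ell$ be the spin group of the span of the modes $\psi_j^{(\alpha)},\psi_j^{*(\alpha)}$ with $|j|\leq\ell$. It is a connected algebraic group. Its elements are even polynomials in these modes, and they satisfy \eqref{eq:SZ}.

\begin{theorem}\label{thm:size}
Let $N\geq2$ and $\ell\geq1$.
\begin{enumerate}
\item On a dense Zariski-open subset of $\mathbf G_\ell$, the algebra $\cW_{g,I}$ is non-zero, and it remains non-zero when the shifts of $\delta_g$ are inverted. In particular, these elements are admissible.
\item The regular elements of $\mathbf G_\ell$ lie in a proper Zariski-closed subset.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The values of $\tau_m$ and $\cS^k(\delta_g)$ at the origin are regular functions on $\mathbf G_\ell$, and they equal $1$ at the identity. For large $|m|$ and $|k|$, the modes $|j|\leq\ell$ are all filled or all empty in the vacua involved. Hence only finitely many distinct functions occur. On the open set where none of them vanishes, evaluation at the origin extends to a homomorphism from the localized algebra to $\C$.

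(2) Set $t_{1,1}=y$, and set all the other times and $\bs,\br$ to zero. The operator $J_1^{(1)}$ is locally nilpotent on $\mathsf F$, so every element of $\mathcal A_g$ becomes a polynomial in $y$. Let $P_g(y)$ and $P'_g(y)$ be the polynomials obtained from
\[
\tau_1\qquad\text{and}\qquad\prod_{k=-\ell}^{\ell+1}\tau_{Nk}
\]
respectively. They are regular functions on $\mathbf G_\ell\times\C$. For $k\geq\ell+1$, the only component of $g|k\one\rangle$ of charge $k\one$ is a multiple of $|k\one\rangle$, with a coefficient independent of $k$. The same holds for $k\leq-\ell$. Thus every shift of $\tau_0$ restricts to one of the factors of $P'_g$.

Consider the locally closed set
\[
\mathcal Z=\{(g,y)\in\mathbf G_\ell\times\C\mid P_g(y)=0,\ P'_g(y)\neq0\}.
\]
If $(g,y)\in\mathcal Z$, evaluation at $y$ extends to a homomorphism $\cV_g\to\C$ which kills $\tau_1$. By Theorem~\ref{thm:regular}, $g$ is not regular.

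Let $(f_1,f_2,f_3)=(\psi_0^{(1)},\psi_0^{(2)},\psi_1^{(1)})$. The elements $\exp(\lambda f_if_j^*)$, $i\neq j$, generate a subgroup $SL_3\subset\mathbf G_\ell$ which fixes $|\boldsymbol 0\rangle$. Choose $g_0$ in it acting by
\[
f_1\mapsto f_2+f_3,\qquad f_2\mapsto-f_1,\qquad f_3\mapsto f_3 .
\]
The determinant of this substitution and its minor on $f_1,f_2$ both equal $1$. Hence $\langle k\one|g_0|k\one\rangle=1$ for all $k$, and $P'_{g_0}(0)=1$. Moreover,
\[
P_{g_0}(y)=\langle\be_1|\,e^{yJ_1^{(1)}}(f_2+f_3)\,|\boldsymbol 0\rangle=y .
\]
So $(g_0,0)\in\mathcal Z$, and $y=0$ is a simple root of $P_{g_0}$. By the implicit function theorem, the projection of $\mathcal Z$ to $\mathbf G_\ell$ contains an analytic neighbourhood of $g_0$. This projection is constructible and $\mathbf G_\ell$ is irreducible, so it contains a dense Zariski-open set. No element of that set is regular.
\end{proof}

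Thus regularity, as defined in \cite{CD}, fails for a generic element of each $\mathbf G_\ell$. The reason is that the normalized dressing operator has the denominators $\tau_1,\dots,\tau_{N-1}$, which are generically not units of $\cV_g$. The proof of Theorem~\ref{thm:regular} applies over any localization of $\cV_g$. Once these functions and $\delta_g$ are inverted, together with their shifts, the conditions \eqref{eq:regular} can always be solved, and part (1) shows that the resulting algebra is generically non-zero.

\section{Conclusion}

The dressing space of the Matrix Pfaff--Toda hierarchy is the part of the variety of pure spinors on which the tau-functions along one staircase are invertible. On it, all of $\mathfrak a_N$ acts through linear operators, with the central extension \eqref{eq:cocycle}. For the diagonal sector this gives an equivalence with the Savchenko--Zabrodin hierarchy. The non-diagonal part of $\mathfrak a_N$ is needed to accommodate all admissible tau-functions, since some of them solve only a conjugate of that sector.

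Our existence theorem for tau-functions is stated for formal power series, and we have not studied convergence. We have also not characterized the dressing operators whose bilinear solution is an invertible operator; Remark~\ref{rem:forms} shows that this is a real restriction. The Hamiltonian questions raised in \cite{CD} are not addressed here.

\end{document}
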